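\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Power-law sensitivity without localization: stationary anomalous diffusion generated by logisticlike maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fronzoni, Grigolini and Montangero [arXiv:cond-mat/9907458] conjectured that a stationary dynamical process with entropic index $Q<1$ must localize, and tested this numerically on the maps $1-\mu|y|^{z}$. We prove that the conjecture fails within that same family. We study a sequence of critical parameters labelled by an integer $d$, where $d=1$ is the period-doubling threshold, and show that $Q<1$ exactly when $z>d$. Under this condition, localization does occur for $d\le4$. For $d\ge6$ and large $z$, the stationary second moment grows instead as $t^{2H_d}$, with an explicit exponent. The process is subdiffusive for $6\le d\le13$ and superdiffusive for $d\ge14$, and $H_d$ tends to the ballistic value $1$. The invariant distribution in these counterexamples is sampled by almost every initial condition. We also prove that Brownian diffusion is not recovered at the period-doubling threshold as $z\to\infty$.
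\end{abstract}

\maketitle

\section{Introduction}

Non-extensive thermodynamics is built on the Tsallis entropy \cite{tsallis}
\begin{equation}
{\cal S}_q=\frac{1-\sum_i p_i^{q}}{q-1}.
\end{equation}
Its best known dynamical application concerns the logisticlike maps
\begin{equation}
y_{n+1}=f(y_n)=1-\mu|y_n|^{z},\qquad z>1,\quad 0<\mu\le2,\quad y_n\in[-1,1].
\label{map}
\end{equation}
At the onset of chaos, the separation of nearby trajectories has the envelope \cite{sensitivity}
\begin{equation}
\delta(t)=[1+(1-Q)\lambda_Q t]^{1/(1-Q)},
\label{qexp}
\end{equation}
so that an entropic index $Q<1$ expresses power-law sensitivity to initial conditions.

Fronzoni, Grigolini and Montangero \cite{FGM} used the fluctuation of $y_n$ as the velocity of a diffusing particle. They conjectured that any stationary generator with $Q<1$ produces localization, that is, a bounded second moment. Their argument has two steps. By analogy with the nonlinear Fokker-Planck equation of Ref.~\cite{bukman}, $Q<1$ should mean subdiffusion. Stationary subdiffusion, in turn, should mean localization. They supported the conclusion with numerical results at the period-doubling threshold for $z=2$ and $z=100$, and they expected Brownian diffusion to return as $z\to\infty$.

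Equation~(\ref{qexp}) was later derived at that threshold by renormalization \cite{baldovin}. Sums of iterates at and near the threshold have been studied by numerical and scaling methods \cite{robledo}, largely in connection with disputed $q$-Gaussian limit laws \cite{clt}. To our knowledge, this work has not decided the conjecture.

We decide it by examining other critical parameters of Eq.~(\ref{map}), those of the Fibonacci-like maps. These are labelled by an integer $d$, with $d=1$ the period-doubling threshold and $d=2$ the Fibonacci map. We prove localization for $d\le4$ whenever $Q<1$, which covers the period-doubling threshold for every real $z>1$. For larger $d$ we prove that \emph{both steps of the argument of Ref.~\cite{FGM} fail: stationary dynamics with $Q<1$ can generate unbounded subdiffusion, and also superdiffusion with an exponent arbitrarily close to the ballistic one.}

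We build on two lines of mathematical work. The first concerns the maps. The geometry of the case $d=1$ is classical \cite{MS}, and localization in that case is a short step from it. For $d=2$ the geometry changes at $z=2$ \cite{LM,KN}. We adapt the cross-ratio and derivative estimates of those papers, and find the threshold $z=d$ for every $d$. For large $z$, scaling estimates and the existence of a Cantor attractor were obtained in Ref.~\cite{BKNS} for $d=2$, and by Bruin \cite{bruin} in general. The combinatorics, the uniqueness of the invariant distribution, and a change of spectral type between $d=4$ and $d=5$ are also known; see Refs.~\cite{BKS,OY} and references therein.

The second line concerns substitution sequences and interval exchanges. There a subleading eigenvalue governs the growth of ergodic sums, provided the observable has a component along the corresponding mode \cite{deviations}. We use the same mechanism. The work needed here is to control the nonlinear corrections uniformly in $z$, and to prove that the prescribed velocity $y$ does excite the growing mode while $Q<1$.

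Section II defines the generators, states the results and divides the trajectories into blocks. Section III determines when $Q<1$. Section IV derives the diffusion laws, and Section V discusses their scope.

\section{A family of stationary generators of diffusion}

Fix an integer $d\ge1$ and define the times
\begin{equation}
S_k=1\quad(k\le0),\qquad S_k=S_{k-1}+S_{k-d}\quad(k\ge1).
\label{times}
\end{equation}
Define signs $e_n$ by $e_1=+1$ and, for $k\ge1$,
\begin{equation}
e_{S_{k-1}+i}=e_i\quad(1\le i<S_{k-d}),\qquad e_{S_k}=-e_{S_{k-d}}.
\label{signs}
\end{equation}
This is the kneading sequence with kneading map $k\mapsto\max(k-d,0)$. It is admissible, and the family (\ref{map}) is full for every $z>1$ \cite{MS,kneading}. Hence there is a parameter $\mu=\mu_d(z)\in(1,2]$ at which $c_n\equiv f^n(0)$ is nonzero and has sign $e_n$ for all $n\ge1$. We fix any such parameter. For $d=1$ it is the period-doubling threshold.

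Let $K$ be the closure of $\{c_n:n\ge1\}$. We shall see that $K$ carries exactly one invariant distribution $\nu$. Following Ref.~\cite{FGM}, we define the displacement and its stationary second moment by
\begin{equation}
x(t,y)=\sum_{n=0}^{t-1}\Big[f^n(y)-\int y'\,d\nu(y')\Big],\qquad
M_2(t)=\int x(t,y)^2\,d\nu(y).
\end{equation}
We read the index of Eq.~(\ref{qexp}) from the largest sensitivity on $K$:
\begin{equation}
\Lambda(t)=\max_{0\le s\le t}\ \max_{y\in K}|(f^s)'(y)|,\qquad
\frac1{1-Q}=\limsup_{t\to\infty}\frac{\ln\Lambda(t)}{\ln t},
\end{equation}
with $Q=1$ if the upper limit is infinite. Thus $Q<1$ bounds the sensitivity of every trajectory on $K$ by a single power of $t$. The same bound then holds for any average over initial conditions in $K$.

Let $\beta>1$ be the positive root of
\begin{equation}
\omega^d=\omega^{d-1}+1.
\label{char}
\end{equation}
For $d\ge6$, let $\eta$ be a root of largest modulus among the others, and put
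\begin{equation}
H_d=\frac{\ln|\eta|}{\ln\beta}.
\end{equation}
The letter $C$ denotes positive constants that may depend on the map, and $C_d$ denotes constants that depend on $d$ alone. We write $A\asymp B$ for $C^{-1}\le A/B\le C$. For instance, Eq.~(\ref{times}) gives $S_k\asymp\beta^k$ for $k\ge0$. We shall prove three statements.

\medskip\noindent
(A) \emph{One has $Q<1$ if and only if $z>d$. In that case $C^{-1}t^{\gamma_1}\le\Lambda(t)\le Ct^{\gamma_2}$ for some $\gamma_1,\gamma_2>0$.}

\medskip\noindent
(B) \emph{If $d\le4$ and $z>d$, then $|x(t,y)|\le C$ for all $t$ and all $y\in K$. If $d\le4$, then $|x(t,y)|\le C_d\ln(1+t)$ on $K$, uniformly in $z>1$. If $d=5$ and $z>5$, then $|x(t,y)|\le C\ln(1+t)$ on $K$.}

\medskip\noindent
(C) \emph{For every $d\ge6$ there is $z_d>d$ such that, for $z\ge z_d$, Lebesgue-almost every trajectory is asymptotically distributed according to $\nu$, and}
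\begin{equation}
M_2(t)\asymp t^{2H_d}\qquad\text{\emph{for all sufficiently large }}t.
\label{main}
\end{equation}
\emph{The exponent satisfies $0<H_d<1/2$ for $6\le d\le13$ and $1/2<H_d<1$ for $d\ge14$, and $H_d\to1$ as $d\to\infty$.}

\medskip
The rest of this Section uses only the order of the points $c_n$, so its estimates do not depend on $z$. We write $[p,q]$ for the interval with endpoints $p$ and $q$ in either order, and set
\begin{equation}
a_k=|c_{S_k}|,\qquad h_k=f^{S_k-1}.
\end{equation}

We first construct points $\zeta_0>\zeta_1>\dots>0$ such that $f^{S_k}(\zeta_k)=0$ and no $f^i$ with $1\le i\le S_k$ vanishes on $[0,\zeta_k)$. Take $\zeta_0=\mu^{-1/z}$. Given $\zeta_{k-1}$, the iterate $f^{S_{k-1}}$ maps $[0,\zeta_{k-1}]$ monotonically onto $[c_{S_{k-1}},0]$. By Eq.~(\ref{signs}), the subsequent images $[c_{S_{k-1}+i},c_i]$ avoid $0$ for $1\le i<S_{k-d}$, and the image with $i=S_{k-d}$ contains $0$ in its interior. This defines $\zeta_k$, and shows that
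\begin{equation}
f^{S_k}\text{ maps }[0,\zeta_{k-1}]\text{ monotonically onto }[c_{S_k},c_{S_{k-d}}].
\label{branch}
\end{equation}
It also shows that the first iterate to vanish on $[0,a_{k-1}]$ is $f^{S_{k-d}}$. Therefore
\begin{equation}
\zeta_{k+1-d}<a_k<\zeta_{k-d},\qquad |f^{S_k}(\zeta_{k+1})|=\zeta_{k+1-d}\qquad(k\ge d).
\label{order}
\end{equation}
With the convention $\zeta_k=\zeta_0$ for $k<0$, the lower bound on $a_k$ holds for all $k$, and the last equality for all $k\ge0$. In particular, $a_k$ decreases strictly for $k\ge d$.

We need one more order relation:
\begin{equation}
b_k\equiv|f^{S_k}(a_{k+d})|>a_{k+1}\qquad(k\ge2d).
\label{gap}
\end{equation}
To prove it, take first any $k\ge d$ and put $j=k+1-d$. The function $g=|f^{S_j}|$ decreases on $[0,\zeta_j]$. Since $\zeta_{k+1}<a_{k+d}<\zeta_k$, we have $0<b_k<\zeta_j$. The identity $S_{k+d}+S_k+S_j=S_{j+2d}$ gives
\begin{equation}
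g(b_k)=a_{j+2d}<\zeta_{j+d}\le\zeta_{j+1-d}=g(\zeta_{j+1}).
\label{gb}
\end{equation}
Thus $b_k>\zeta_{k+2-d}$ for all $k\ge d$. When $k\ge2d$ we may apply this to the index $j$, and obtain
\[
g(a_{k+1})=b_j>\zeta_{j+2-d}\ge\zeta_{j+d}>g(b_k).
\]
Since $a_{k+1}<\zeta_j$, Eq.~(\ref{gap}) follows.

Consider now, for $j\ge1$, the interval $P_j=f([0,a_{j+d-1}])$, whose right endpoint is $c_1=1$. The iterates $f^i$ with $0\le i<S_j$ have no critical point on it, and
\begin{equation}
h_j(P_j)=[c_{S_{j+d}},c_{S_j}].
\label{image}
\end{equation}
This image has length $a_j+a_{j+d}$, and it lies in $[-a_j,a_j]$ when $j\ge d$. For an interval $I\subset P_j$ define
\begin{equation}
\ell_j(I)=\sum_{i=0}^{S_j-1}|f^i(I)|,\qquad L_j=\ell_j(P_j).
\end{equation}
The number $L_j$ bounds the accumulated distance, over $S_j$ steps, between two trajectories starting in $P_j$.

To estimate it, let $j\ge2d$ and $k=j+d-1$. By Eq.~(\ref{gap}), $P_j$ is the union of the three adjacent intervals
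\[
P_{j+1},\qquad G_j=f([a_{k+1},b_k]),\qquad P_j'=f([b_k,a_k])=f^{S_k}(P_{k+1}).
\]
Since $S_{k+1}=S_k+S_j$, we have $L_{k+1}=\ell_k(P_{k+1})+\ell_j(P_j')$. It follows that, for $j\ge3d$,
\begin{equation}
W_j\equiv L_j+\sum_{i=j-d+1}^{j-1}\ell_i(P_i')\qquad\text{satisfies}\qquad W_{j+1}=W_j-\ell_j(G_j).
\label{potential}
\end{equation}
Hence $L_j\le W_{3d}$ for $j\ge3d$. Together with the trivial bound $L_i\le2S_i$, this gives
\begin{equation}
L_j\le2dS_{3d}\qquad\text{for all }j\ge1\text{ and all }z>1.
\label{uniform}
\end{equation}

Finally, we divide time into blocks. A \emph{block of level $j$} is a set of $S_j$ consecutive times whose first element $n$ satisfies $c_n\in P_j$. The set $\{1,\dots,S_J\}$ is a block of level $J$. For $j\ge4d$, every block of level $j$ splits into a block of level $j-1$ followed by one of level $j-d$. Indeed $P_j\subset P_{j-1}$, and Eq.~(\ref{image}) gives $f^{S_{j-1}}(P_{j-1})\subset P_{j-d}$.

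This yields the following \emph{block decomposition: any window of $t$ consecutive positive times is a disjoint union of at most $2S_{4d}$ single times and of at most four blocks of each level $j\ge3d$ with $S_j\le t$.}

To see this, take $\{1,\dots,S_J\}$ strictly containing the window, and split repeatedly until all levels are below $4d$. In the resulting binary tree, select the maximal blocks contained in the window. The parent of a selected block of level $j$ has level $j+1$ or $j+d$, straddles an end of the window, and has only one selected child. The blocks straddling a given end are nested, so their levels are distinct. This allows at most four selected blocks of level $j$. The uncovered times belong to terminal blocks straddling an end, and there are at most two of these.

\section{Fractal dynamics and the entropic index}

In this Section we prove (A). We regard $f$ as a map of the real line. Away from $0$ its Schwarzian derivative is $(1-z^2)/(2y^2)<0$. We use two standard consequences \cite{MS}, valid for any iterate $h$ without critical points in the interior of an interval $I$.

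First, $h$ does not decrease the cross-ratio of four ordered points of $I$,
\begin{equation}
\frac{|y_3-y_2|\,|y_4-y_1|}{|y_3-y_1|\,|y_4-y_2|}.
\label{cross}
\end{equation}
Note that this ratio is at least $|y_3-y_2|/|y_3-y_1|$. Second, suppose that $I'\subset I$ is an interval and that both components of $h(I)\setminus h(I')$ have length at least $\tau|h(I')|$. Then $|h'|$ varies on $I'$ by a factor of at most $(1+1/\tau)^2$. This is the Koebe principle.

To apply these facts we extend $h_j$ to the right of $y=1$, where $|h_j|$ is initially increasing. We claim that for $j>d$ there is $\rho_j>1$ such that
\begin{equation}
h_j\text{ has no critical point in }(f(\zeta_{j-1}),\rho_j),\qquad
|h_{j-1}(\rho_j)|=\zeta_{j-d-1},\qquad h_j(\rho_j)=c_{S_{j-2d}}.
\label{extension}
\end{equation}
We use induction and the identity $h_j=f^{S_{j-d}}\circ h_{j-1}$. For $0\le j\le d$ we have $h_j=f^j$, and $|h_j|$ increases to infinity on $[1,\infty)$ without critical points. Let $j>d$. To the right of $1$, the function $|h_{j-1}|$ increases from $a_{j-1}<\zeta_{j-d-1}$, either to infinity or to $a_{j-1-2d}>\zeta_{j-3d}\ge\zeta_{j-d-1}$. Let $\rho_j$ be the point where it reaches $\zeta_{j-d-1}$. Equation~(\ref{branch}) with $k=j-d$ then proves the claim.

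Next we show that the distances $a_j$ decay at least exponentially. For $j\ge3d$ put
\[
\sigma_j=(a_j/a_{j-2d})^z<1,\qquad u=(\zeta_{j+1-d}/a_j)^z<1.
\]
The iterate $f\circ h_j$ sends the points $f(\zeta_j),f(\zeta_{j+1}),1,\rho_j$ monotonically to $f(0),f(\zeta_{j+1-d}),f(a_j),f(a_{j-2d})$. Comparison of the cross-ratios gives
\[
(\zeta_{j+1}/\zeta_j)^z\le\frac{1-u}{1-\sigma_ju}.
\]
Since $a_{j+2d}<\zeta_{j+1}$ and $\zeta_j\le\zeta_{j+1-d}$, we obtain
\begin{equation}
\sigma_{j+2d}\le u\,(\zeta_{j+1}/\zeta_j)^z\le\max_{0\le u\le1}\frac{u(1-u)}{1-\sigma_ju}=\big(1+\sqrt{1-\sigma_j}\,\big)^{-2}.
\end{equation}
Choose $\theta\in[3/4,1)$ that bounds $\sigma_{3d},\dots,\sigma_{5d-1}$. For such $\theta$ one has $(1+\sqrt{1-\theta})^{-2}\le\theta$, so induction gives
\begin{equation}
(a_j/a_{j-2d})^z\le\theta<1\qquad(j\ge3d).
\label{realbound}
\end{equation}

By Eqs.~(\ref{branch}) and (\ref{extension}), the extended branch of $h_j$ covers $h_j(P_j)$ with margins $a_{j-d}-a_{j+d}$ and $a_{j-2d}-a_j$. Both are at least $(1-\theta^{1/z})a_j$, while $|h_j(P_j)|\le2a_j$. The Koebe principle therefore gives
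\begin{equation}
|h_j'(y)|\asymp\frac{a_j}{a_{j+d-1}^{\,z}}\qquad(y\in P_j,\ j\ge3d).
\label{koebe}
\end{equation}
The same margins serve for $f^{S_j-1-i}$ on $f^i(P_j)$. By the chain rule, each $|(f^i)'|$ with $i<S_j$ then varies on $P_j$ by a factor bounded independently of $i$ and $j$.

Equation~(\ref{koebe}) has three consequences. The first is
\begin{equation}
\Lambda(S_j)\ge|h_j'(1)|\ge C^{-1}a_j^{1-z}.
\label{lower}
\end{equation}
With Eq.~(\ref{realbound}) and $S_j\asymp\beta^j$, this proves the lower bound in (A).

For the second, introduce the logarithmic scaling ratios $v_j=\ln(a_{j-1}/a_j)$, which are positive for $j>d$. Differentiate $h_j=h_{j-d}\circ f\circ h_{j-1}$ at $y=1$, noting that $f(c_{S_{j-1}})\in P_{j-d}$. For $j\ge4d$ we find
\[
\frac{a_j}{a_{j+d-1}^{\,z}}\asymp\frac{a_{j-d}}{a_{j-1}^{\,z}}\;a_{j-1}^{\,z-1}\;\frac{a_{j-1}}{a_{j+d-2}^{\,z}},
\]
that is,
\begin{equation}
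\big|\,z\,v_{j+d-1}-(v_j+v_{j-1}+\dots+v_{j-d+1})\,\big|\le C.
\label{recursion}
\end{equation}

For the third, note that $h_j$ maps the subinterval $f([a_{j+d},\zeta_j])$ of $P_j$ onto an interval of length $b_j>a_{j+1}$. Hence $(\zeta_j^z-a_{j+d}^z)/a_{j+d-1}^z\ge C^{-1}a_{j+1}/a_j$. Using $\zeta_j<a_{j+d-1}$ and $1-u^z\le z(1-u)$, we get
\begin{equation}
1-a_{j+d}/\zeta_j\ge C^{-1}e^{-v_{j+1}}\qquad(j\ge3d).
\label{separation}
\end{equation}

\emph{Suppose now that $z>d$.} For $d=1$, Eq.~(\ref{recursion}) bounds $v_j$ directly. For $d\ge2$, choose $V\ge C/(z-d)$ that also bounds the initial values of $v_j$. Since $(dV+C)/z\le V$, Eq.~(\ref{recursion}) gives $v_j\le V$ by induction. Equation~(\ref{separation}) and $\zeta_j<a_{j+d-1}$ then bound $v_{j+d}$ from below. Thus
\begin{equation}
C^{-1}\le v_j\le C\qquad(j>d).
\label{bounded}
\end{equation}
By Eqs.~(\ref{image}) and (\ref{koebe}), the derivative accumulated over any block is bounded:
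\[
|(f^{S_j})'(y)|=\mu z\,|h_j(y)|^{z-1}|h_j'(y)|\le C\,(a_j/a_{j+d-1})^z\le C\qquad(y\in P_j).
\]
A window of length $t$ consists of $O(\ln(1+t))$ blocks and single times. Hence $|(f^t)'(c_n)|\le Ct^{\gamma_2}$ for all $n\ge1$, and by continuity the same bound holds on $K$. This proves the upper bound in (A), and so $Q<1$.

In this regime we can also improve Eq.~(\ref{uniform}). By Eqs.~(\ref{gap}), (\ref{gb}) and (\ref{bounded}),
\[
|h_j(G_j)|=b_j-a_{j+2d}>a_{j+1}-a_{j+2}\ge C^{-1}a_j.
\]
The bound on the variation of $|(f^i)'|$ then gives $\ell_j(G_j)\ge C^{-1}L_j$. Summing Eq.~(\ref{potential}), we obtain
\begin{equation}
\sum_jL_j<\infty\qquad(z>d).
\label{summable}
\end{equation}

\emph{Suppose instead that $z\le d$.} For $j\ge5d$, follow the points $f(\zeta_{j-1}),f(\zeta_j),1,\rho_j$ under $h_j=h_{j-d}\circ f\circ h_{j-1}$. Their initial cross-ratio is at least $(\zeta_j/\zeta_{j-1})^z$. After $h_{j-1}$ they are $0,\zeta_{j-d},a_{j-1},\zeta_{j-d-1}$, up to a common sign. The middle map $f$ multiplies their cross-ratio by exactly
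\begin{equation}
e^{\Gamma_j}=\frac{\chi(\zeta_{j-d}/a_{j-1})}{\chi(\zeta_{j-d}/\zeta_{j-d-1})},\qquad \chi(u)=\frac{1-u^z}{1-u}.
\label{gain}
\end{equation}
The function $\chi$ extends to a continuous, strictly increasing function on $[0,1]$, so $\Gamma_j\ge0$. The final points are $c_{S_{j-d}},0,c_{S_j},c_{S_{j-2d}}$. With $s_j=a_j/a_{j-d}$ we therefore have
\[
(\zeta_j/\zeta_{j-1})^z\,e^{\Gamma_j}\le s_j\,\frac{1+s_{j-d}}{1+s_j}.
\]
The product over $5d\le j\le n$ telescopes, and yields $\zeta_n^z\exp(\sum\Gamma_j)\le Ca_{n-d}^{\,d}$. Since $\zeta_n^z\ge a_{n+d}^{\,d}$,
\begin{equation}
\sum_{j=5d}^n\Gamma_j\le C+d\,(v_{n-d+1}+\dots+v_{n+d}).
\label{telescoped}
\end{equation}

Assume that $Q<1$. Equation~(\ref{lower}) then gives $\sum_{d<j\le n}v_j\le Cn$. Thus, for a suitable fixed $V$ and all large $n$, at least $n/2$ indices $j\in[5d,n]$ satisfy $v_j+v_{j-d}\le V$. By Eqs.~(\ref{order}) and (\ref{separation}), the two arguments of $\chi$ in Eq.~(\ref{gain}) differ by
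\[
\frac{\zeta_{j-d}}{a_{j-1}}\Big(1-\frac{a_{j-1}}{\zeta_{j-d-1}}\Big)\ge C^{-1}e^{-v_j-v_{j-d}}.
\]
So $\Gamma_j\ge C^{-1}$ at all those indices, and the left side of Eq.~(\ref{telescoped}) grows at least linearly in $n$. Summing that inequality over $n$ shows that $\sum_{d<j\le n}v_j$ grows at least quadratically, a contradiction. This completes the proof of (A).

\section{The logisticlike map and the transition from localization to anomalous diffusion}

We begin by locating the roots of Eq.~(\ref{char}). They are simple, because a multiple root would have to be $0$ or $1-1/d$, and neither is a root.

A root of modulus $R\ge1$ satisfies $|\omega-1|=R^{1-d}$, which forces $R\le\beta$. For $1\le R\le\beta$, the circles $|\omega|=R$ and $|\omega-1|=R^{1-d}$ meet at one point $\omega(R)$ of the closed upper half-plane. At this point
\[
2\cos\arg\omega=R+R^{-1}-R^{1-2d},\qquad 2\cos\arg(\omega-1)=(R^2-1)R^{d-1}-R^{1-d}.
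\]
Both expressions increase with $R$. Hence
\begin{equation}
\Theta(R)=(d-1)\arg\omega(R)+\arg(\omega(R)-1)
\end{equation}
decreases strictly from $\Theta(1)=(d+1)\pi/3$ to $\Theta(\beta)=0$. The point $\omega(R)$ is a root exactly when $\Theta(R)$ is a multiple of $2\pi$.

It follows that for $d\le4$ all roots other than $\beta$ lie inside the unit circle. For $d=5$, two lie on it and none other than $\beta$ lies outside. For $d\ge6$, the second largest modulus is attained by a single nonreal pair $\eta,\bar\eta$, and
\begin{equation}
\Theta(\beta^{H_d})=2\pi,\qquad 0<H_d<1.
\end{equation}

To compare $H_d$ with $1/2$, put $\epsilon=\beta-1$. Then $\epsilon(1+\epsilon)^{d-1}=1$, so $\epsilon$ decreases to $0$ as $d$ grows. Also $\omega(\sqrt\beta)=1+i\sqrt\epsilon$. Thus $H_d-1/2$ has the sign of $F(\epsilon)-3\pi/2$, where
\[
F(\epsilon)=\ln(1/\epsilon)\,\frac{\arctan\sqrt\epsilon}{\ln(1+\epsilon)}.
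\]
Both factors decrease on $(0,1)$. For the second, write it as $\psi/(-2\ln\cos\psi)$ with $\psi=\arctan\sqrt\epsilon$, and use the convexity of $-\ln\cos\psi$. From
\[
0.163\times1.163^{12}<1<0.155\times1.155^{13}
\]
we get $\epsilon>0.163$ for $d\le13$ and $\epsilon<0.155$ for $d\ge14$. Since $F(0.163)<4.7<3\pi/2<4.8<F(0.155)$, the exponent crosses $1/2$ between $d=13$ and $d=14$.

For the limit of large $d$, fix $H\in(0,1)$. At $R=\beta^H$ we have $\epsilon^H=|\omega-1|\le\epsilon+\arg\omega$, while $d-1\ge\epsilon^{-1}\ln(1/\epsilon)$. Therefore $\Theta(\beta^H)\ge(\epsilon^{H-1}-1)\ln(1/\epsilon)\to\infty$, which proves that $H_d\to1$.

We now turn to the sums. Let $\phi$ be a real function on $[-1,1]$ with $|\phi|\le1$ and Lipschitz constant at most $1$. For a real number $m$, to be chosen shortly, put
\[
Y_j=\sum_{n=1}^{S_j}[\phi(c_n)-m].
\]
Then $Y_j=\phi(1)-m$ for $j\le0$, and for $j\ge1$
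\begin{equation}
Y_j=Y_{j-1}+Y_{j-d}+r_j,\qquad r_j=\sum_{i=1}^{S_{j-d}}[\phi(c_{S_{j-1}+i})-\phi(c_i)].
\label{Yrec}
\end{equation}
For $j>d$, the points $c_{S_{j-1}+1}$ and $c_1$ are the endpoints of $P_{j-d}$, so $|r_j|\le L_{j-d}$. For $j\le d$ we have $|r_j|\le2$. In terms of generating functions,
\begin{equation}
(1-w-w^d)\sum_{j\ge1}Y_jw^j=E(w)\equiv[\phi(1)-m]\,p(w)+\sum_{j\ge1}r_jw^j,
\label{generating}
\end{equation}
where $p(w)=w+(w+w^2+\dots+w^d)$. By Eq.~(\ref{uniform}), $E$ is analytic for $|w|<1$.

Since $p(1/\beta)>0$, we can choose the real number $m$ so that $E(1/\beta)=0$. The Taylor coefficients $E_i$ then obey $|E_i|\le C_d$. By Eq.~(\ref{summable}), they are absolutely summable when $z>d$.

Write $(1-w-w^d)^{-1}=\sum_\omega\kappa_\omega/(1-\omega w)$, where $\omega$ runs over the roots of Eq.~(\ref{char}) and every $\kappa_\omega$ is nonzero. Then
\begin{equation}
Y_j=\sum_{|\omega|>1}\kappa_\omega\Big[E(1/\omega)\,\omega^j-\sum_{i>j}E_i\,\omega^{j-i}\Big]+\sum_{|\omega|\le1}\kappa_\omega\sum_{i\le j}E_i\,\omega^{j-i}.
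\end{equation}
The term $E(1/\beta)\beta^j$ vanishes. For $|\omega|\ne1$, the sums over $i$ are convolutions with a decaying geometric sequence. They are therefore bounded by $C_d$, and they are absolutely summable in $j$ when $z>d$. For $|\omega|=1$ they are at most $C_dj$ in modulus, and they are bounded when $z>d$. Consequently,
\begin{align}
d\le4:&\qquad |Y_j|\le C_d,\quad\text{and}\quad \textstyle\sum_{j\ge1}|Y_j|<\infty\ \text{ if }z>d;\label{case1}\\
d=5:&\qquad |Y_j|\le C_d\,j,\quad\text{and}\quad |Y_j|\le C\ \text{ if }z>5;\label{case2}\\
d\ge6:&\qquad Y_j=2\,{\rm Re}\,[\kappa_\eta E(1/\eta)\,\eta^j]+o(|\eta|^j).\label{case3}
\end{align}

The sum of $\phi(c_n)-m$ over any block of level $j$ differs from $Y_j$ by at most $L_j$. The block decomposition thus gives
\begin{equation}
\Big|\sum_{n=0}^{t-1}[\phi(f^n(y))-m]\Big|\le C_d+4\sum_{j\ge3d,\ S_j\le t}(|Y_j|+L_j),
\label{master}
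\end{equation}
first for $y$ on the critical orbit and then, by continuity, for all $y\in K$.

In every case the right side is $o(t)$. Hence every invariant distribution on $K$ assigns to $\phi$ the mean $m$. An invariant distribution exists by compactness, and Lipschitz functions determine it. So it is unique, and $m=\int\phi\,d\nu$. In particular, time averages of continuous functions along the critical orbit converge to their $\nu$-averages.

From now on $\phi(y)=y$. Inserting Eqs.~(\ref{uniform}), (\ref{summable}), (\ref{case1}) and (\ref{case2}) into Eq.~(\ref{master}) proves all of (B). For $d\ge6$, write $H=H_d$. Since $|\eta|^j\asymp S_j^H$, Eq.~(\ref{case3}) gives a constant $B$ such that
\begin{equation}
|x(t,y)|\le Bt^H\qquad(t\ge0,\ y\in K).
\label{holder}
\end{equation}
This proves the upper bound in Eq.~(\ref{main}).

The lower bound requires that the growing mode be present. We show that \emph{$E(1/\eta)\ne0$ for all sufficiently large $z$}, by computing a limit at $z=\infty$.

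On $[-1,1]$ we have $|f'|\le2z$, and also $|f(\zeta_k)-f(0)|\le2\zeta_k^z$. Hence
\[
\zeta_k<a_k=|f^{S_k}(\zeta_k)-f^{S_k}(0)|\le(2z)^{S_k}\zeta_k^z.
\]
Thus $1>\zeta_k\ge(2z)^{-S_k/(z-1)}$, and $\zeta_k\to1$ as $z\to\infty$ for each fixed $k$.

Fix $n\ge1$. There is an $i\ge1$ with $e_{n+i}\ne e_i$. Otherwise no forward image of $[0,|c_n|]$ would contain $0$, which is impossible because $\zeta_k\to0$ as $k\to\infty$ for any fixed $z$. This index $i$ depends only on the signs, and hence not on $z$. The iterate $f^i$ has a zero in $(0,|c_n|)$, so $|c_n|>\zeta_k$ as soon as $S_k\ge i$. We conclude that
\begin{equation}
\lim_{z\to\infty}c_n=e_n\qquad\text{for every }n\ge1.
\end{equation}

By Eqs.~(\ref{signs}) and (\ref{Yrec}), it follows that $r_j\to2e_{S_j}$ for each $j$. The signs $e_{S_j}$, $j\ge1$, form alternating runs of length $d$, beginning with $-1$. The bound (\ref{uniform}) does not depend on $z$, so dominated convergence gives
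\begin{equation}
\lim_{z\to\infty}\sum_{j\ge1}r_jw^j=-2\,\frac{w+\dots+w^d}{1+w^d}\qquad(|w|<1).
\end{equation}
At $w=1/\eta$ we have $w^d=1-w$. Therefore $w+\dots+w^d=w^2/(1-w)$ and $p(w)=w/(1-w)$, and Eq.~(\ref{generating}) yields
\begin{equation}
\lim_{z\to\infty}\Big[m+\frac{E(1/\eta)}{p(1/\eta)}\Big]=1-\frac{2w}{2-w}=\frac{2\eta-3}{2\eta-1}.
\label{amplitude}
\end{equation}
The right side is not real, because $\eta$ is not real. The mean $m$ is real for every $z$. Hence $E(1/\eta)\ne0$ for all large $z$, as claimed.

Fix such a $z$. It remains to pass from the special sums $Y_j$ to the stationary average at every large time. Put $X(n)=x(n,c_1)$, so that
\[
Y_j=X(S_j),\qquad X(n+t)-X(n)=x(t,c_{n+1}).
\]
Since $\eta$ is not real, the real-linear map $\alpha\mapsto({\rm Re}\,\alpha,{\rm Re}\,\alpha\eta)$ of the complex plane is invertible. Equation~(\ref{case3}) thus gives $\max(|Y_j|,|Y_{j+1}|)\ge C^{-1}S_j^H$ for large $j$. Consequently there is an integer $N$, independent of $t$, such that every large $t$ admits an index $j$ with
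\[
S_j\le Nt,\qquad |X(S_j)|\ge(B+1)t^H.
\]
Cut $\{1,\dots,S_j\}$ into at most $N$ windows of length $t$ and a shorter remainder. By Eq.~(\ref{holder}), the remainder contributes at most $Bt^H$. Hence $|X(n_0+t)-X(n_0)|\ge t^H/N$ for some $n_0\le(N-1)t$.

Choose $\tau\in(0,1)$ with $2B\tau^H\le1/(2N)$. Applying Eq.~(\ref{holder}) at both ends of the window, we get
\begin{equation}
|X(n+t)-X(n)|\ge\frac{t^H}{2N}\qquad(n_0\le n\le n_0+\tau t).
\label{many}
\end{equation}
There are at least $\tau t$ such windows. They all lie in $\{1,\dots,S_k\}$, where $k$ is the least index with $S_k\ge(N+1)t$. Note that $S_k\le2(N+1)t$.

These windows recur with a frequency bounded below independently of $t$. Indeed, split $\{1,\dots,S_J\}$, with $J\ge k$, until all levels lie between $k$ and $k+d-1$. Each resulting block has length at most $2^d(N+1)t$, and begins with a block of level $k$. In that initial block, the translates of the windows of Eq.~(\ref{many}) have sums that differ from the original ones by at most $L_k\le C_d$. Therefore, for large $t$,
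\begin{equation}
M_2(t)=\lim_{J\to\infty}\frac1{S_J}\sum_{n=0}^{S_J-1}[X(n+t)-X(n)]^2\ \ge\ \frac{\tau}{2^d(N+1)}\Big(\frac{t^H}{2N}-C_d\Big)^2.
\end{equation}
This completes the proof of Eq.~(\ref{main}).

The last point in (C) is that typical trajectories sample $\nu$. Here we use Bruin's theorem \cite{bruin}. It concerns a non-renormalizable unimodal map with negative Schwarzian derivative, whose kneading map is eventually nondecreasing and stays within a bounded distance of the identity. If the order of the critical point is large enough, depending on that bound, then the limit set of the critical point is a Cantor set that attracts Lebesgue-almost every point.

For $d\ge2$ our maps satisfy these combinatorial hypotheses, with bound $d$. We take $z_d>d$ large enough both for this theorem and for $E(1/\eta)\ne0$. For almost every initial condition, any limit of the empirical distributions is then an invariant distribution supported on $K$, and so equals $\nu$. This completes the proof of (C).

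\section{Concluding remarks}

The localization observed in Ref.~\cite{FGM} at the period-doubling threshold holds for every $z>1$. It also holds for each trajectory on the attractor, which is stronger than a bound on the second moment. The limit $z\to\infty$ cannot restore Brownian diffusion there, since (B) bounds $M_2(t)$ by a multiple of $\ln^2(1+t)$ uniformly in $z$.

The general conjecture, however, is false. For $d\ge14$ and $z\ge z_d$, a stationary generator with $Q<1$ is superdiffusive, contrary to the first step of the argument. For $6\le d\le13$ and $z\ge z_d$ it is subdiffusive and does not localize, contrary to the second. Nor can the conjecture be repaired with a weaker power law. Since $H_d\to1$, stationarity and $Q<1$ imply no bound $M_2(t)=O(t^{2-\gamma})$ with a universal $\gamma>0$, even within the family (\ref{map}). The reason is that sensitivity and transport are decided separately. The former depends on the comparison of $z$ with $d$ in Eq.~(\ref{recursion}), while the diffusion exponent comes from Eq.~(\ref{char}), in which $z$ does not appear.

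Our counterexamples require a maximum of high order, and we have not estimated $z_d$. For $z=2$, statement (A) leaves only $d=1$ with $Q<1$, so a quadratic counterexample would need different combinatorics. In the marginal case $d=5$ we have proved only a logarithmic upper bound on the displacement, and whether it is bounded remains open.

\end{document}
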